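\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\lb}{\label}
\newcommand{\f}{\frac}
\newcommand{\wti}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Determinants for Indefinite and Complex Weights]{Determinants and $\zeta$-Functions for Ordinary Differential Operators with Indefinite and Complex Weights}
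\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the $\zeta$-regularized determinant of an ordinary differential boundary value problem of any order $n \geq 2$, with any separated boundary conditions, whose weight $r$ is either a smooth real function with zeros of finite order or an arbitrary nonzero complex polynomial. Ellipticity with parameter is not assumed. The determinant exists and equals the value of the characteristic function at zero divided by an explicit constant. This constant is read off from a geodesic joining the endpoints in the metric $|r|^{1/n}|dx|$. Each zero of $r$ on the geodesic contributes a quantum dimension of $SU(n)$, even if it lies off the given interval.

We also prove a Weyl law in which the geodesic distance replaces the length of the interval, continue the $\zeta$-function meromorphically to $\bbC$ for smooth coefficients, and treat indefinite three-coefficient Sturm--Liouville operators with all self-adjoint boundary conditions.
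\end{abstract}

\maketitle

\section{Introduction} \lb{s1}

This paper is motivated by the following question. Does the $\zeta$-regularized determinant of a boundary value problem on an interval still exist, and can it still be computed from an initial value problem, if the weight is allowed to vanish, to change sign, or to be complex?

For positive weights the answer goes back to Gelfand and Yaglom \cite{GY60}. Gesztesy and Kirsten \cite{GK19} treat three-coefficient Sturm--Liouville operators with all self-adjoint boundary conditions (see also \cite{KM04}). Operators of higher order were studied by Burghelea, Friedlander, and Kappeler \cite{BFK95}, Lesch and Tolksdorf \cite{LT98}, and Freitas and Lipovsk\'y \cite{FL20}, and singular endpoints by Lesch \cite{Le98}. All these works use a ray of minimal growth for the resolvent. Ellipticity with parameter, which ordinarily supplies such a ray, fails if the weight has a zero, if its values fill out all directions, or if the boundary conditions are distributed too unevenly between the endpoints. Without it the spectrum can even be empty, as Seeley's example \cite{Se86} shows.

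We allow all three of these failures at once. For a problem of order $n$ with weight $r$ and characteristic function $F$, $F(0) \neq 0$, our main result (Theorem \ref{t3.7}) has the form
\begin{equation} \lb{1.1}
e^{-\zeta'(0)} = \f{F(0)}{(\text{endpoint factors}) \cdot \prod_{\nu} D_\nu}, \quad
D_\nu = \prod_{j=1}^{l} \prod_{k=1}^{n-l} \f{\sin\big(\f{\pi (g_\nu+j+k-1)}{n+m_\nu}\big)}{\sin\big(\f{\pi (j+k-1)}{n+m_\nu}\big)}.
\end{equation}
Here $l$ is the number of conditions at the right endpoint. The product runs over the zeros of $r$, of orders $m_\nu$, that lie on a geodesic of the metric $|r|^{1/n}|dx|$ joining the endpoints. The integer $g_\nu \in [0,m_\nu]$ measures how the geodesic turns at the zero. The number $D_\nu$ is the quantum dimension, at level $m_\nu$, of the representation of $SU(n)$ with rectangular Young diagram $l \times g_\nu$. In particular, the constant in the Gelfand--Yaglom formula is no longer determined by the coefficients near the endpoints. It can depend on complex zeros of a weight that has no zero on the interval (Example \ref{e5.3}). We are not aware of an earlier determinant formula for interior turning points or for general polynomial weights.

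Several ingredients have precedents. The use of geodesics of quadratic differentials in eigenvalue problems goes back to Evgrafov and Fedoryuk \cite{EF66} (see also \cite{Sh10}, \cite{ST16}). The idea that the angle condition for a geodesic makes the dominant solutions match at a zero is taken from the work of Loftin, Tamburelli, and Wolf \cite{LTW22} on cubic differentials and Hitchin's equations; see \cite{Ma26} for the quartic case and \cite{Ac16} for holonomy asymptotics of cyclic opers. The rotated solutions of $y^{(n)} = \pm x^m y$ and the sine products formed from them are familiar from the ODE/IM correspondence \cite{DDT00}, \cite{Su00} and, for $n=2$, from the work of Voros \cite{Vo12}. A determinant requires the exact, nonzero leading constant of $F$, including its phase, together with a power saving in the error. This is what we establish.

Section \ref{s2} shows that the behavior of $F$ along one ray determines the determinant, with no resolvent estimate. Section \ref{s3} finds this behavior and derives the determinant formula and the Weyl law. Section \ref{s4} continues the $\zeta$-function to the whole plane. Section \ref{s5} treats indefinite Sturm--Liouville operators and gives examples.

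We conclude with some notation. We put $\bbN_0 = \bbN \cup \{0\}$ and $J_p = \{-\f{p-1}{2}, -\f{p-3}{2}, \dots, \f{p-1}{2}\}$. Vectors in $\bbC^n$ are indexed by $0,\dots,n-1$, and $\bigwedge^n \bbC^n$ is identified with $\bbC$. The $l$th exterior power of a matrix $T$ is $T^{\wedge l}$. Wedge products and rows of determinants are taken in increasing order of the index. A number written as $\varrho e^{i\chi}$ is regarded as a point of the Riemann surface of the logarithm when powers are formed.

\section{Characteristic Functions and $\zeta$-Functions} \lb{s2}

We begin with a version of the contour integral method of \cite{KM04}, \cite[Sect.~2]{GK19} that refers only to an entire function.

\begin{hypothesis} \lb{h2.1}
Suppose that $F \not\equiv 0$ is entire of order at most $\rho \in (0,1)$, that $\theta \in \bbR$, and that $F$ has no zeros on the ray $\cR_\theta = \{-te^{i\theta} \,|\, t>0\}$.
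\end{hypothesis}

Let $\lambda_j$ be the nonzero zeros of $F$, repeated according to multiplicity, with $\arg(\lambda_j) \in (\theta-\pi,\theta+\pi)$. Let $h \in \bbN_0$ be the order of $F$ at $0$. We define
\begin{equation} \lb{2.1}
\zeta_\theta(s) = \sum_j \lambda_j^{-s}, \quad \Re(s)>\rho, \qquad F_0 = \lim_{z \to 0} (-z)^{-h} F(z).
\end{equation}

\begin{lemma} \lb{l2.2}
Assume Hypothesis \ref{h2.1} and suppose that
\begin{equation} \lb{2.2}
F(-te^{i\theta}) = C \big(te^{i\theta}\big)^{\gamma} e^{\Lambda t^{\rho}} [1+\varepsilon(t)], \quad \varepsilon(t) \underset{t \to \infty}{=} O\big(t^{-\delta}\big),
\end{equation}
with $C, \Lambda \in \bbC \backslash \{0\}$, $\gamma \in \bbR$, and $\delta>0$. \\
$(i)$ The function $\zeta_\theta$ continues to $\Re(s)>-\delta$ with one simple pole, at $s=\rho$, and
\begin{equation}
\zeta_\theta(0) = \gamma - h, \quad e^{-\zeta_\theta'(0)} = F_0/C.
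\end{equation}
$(ii)$ Suppose that $\varepsilon(t)$ has a complete asymptotic expansion in terms $t^{-\sigma} (\ln t)^k$, where $\sigma$ runs through positive rationals tending to infinity and finitely many $k \in \bbN_0$ occur for each $\sigma$. Then $\zeta_\theta$ is meromorphic on $\bbC$, and its poles other than $\rho$ are negative rational numbers.
\end{lemma}
\begin{proof}
Put $\mu_j = e^{-i\theta}\lambda_j$ and $\ell(t) = \sum_j \ln(1+t/\mu_j)$, using the principal branch. Hadamard's theorem gives $F(-te^{i\theta}) = F_0 (te^{i\theta})^h e^{\ell(t)}$. For $0<\Re(s)<1$ and $|\arg(\mu)|<\pi$,
\begin{equation}
\int_0^\infty dt \, t^{-s-1} \ln(1+t/\mu) = \f{\pi \mu^{-s}}{s \sin(\pi s)}.
\end{equation}
The integral of the absolute value is at most $C_s |\mu|^{-\Re(s)}$, uniformly in $\arg(\mu)$. Hence
\begin{equation} \lb{2.5}
\zeta_\theta(s) = e^{-i\theta s} \f{s \sin(\pi s)}{\pi} \int_0^\infty dt \, t^{-s-1} \ell(t), \quad \rho<\Re(s)<1.
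\end{equation}
The integral over $(0,1)$ is analytic for $\Re(s)<1$. Since $\ell$ is continuous, \eqref{2.2} implies that for large $t$,
\begin{equation}
\ell(t) = \Lambda t^\rho + (\gamma-h)\ln t + c + \ln(1+\varepsilon(t)), \quad e^c = C e^{i\theta(\gamma-h)}/F_0.
\end{equation}
So the integral over $(1,\infty)$ is $\Lambda (s-\rho)^{-1} + (\gamma-h)s^{-2} + c s^{-1}$ plus a function analytic for $\Re(s)>-\delta$. This gives $\zeta_\theta(0)=\gamma-h$ and $\zeta_\theta'(0) = c - i\theta(\gamma-h)$, proving $(i)$. In case $(ii)$, $\ln(1+\varepsilon(t))$ has an expansion of the same type, and the term $t^{-\sigma}(\ln t)^k$ contributes $k! (s+\sigma)^{-k-1}$ to the integral.
\end{proof}

\section{Problems of Arbitrary Order on Bounded Intervals} \lb{s3}

Let $n \geq 2$ and $-\infty<a<b<\infty$. We study the equation
\begin{equation} \lb{3.1}
- y^{(n)} + \sum_{j=0}^{n-2} q_j y^{(j)} = z \, r \, y \, \text{ on } \, [a,b]
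\end{equation}
under the following assumption.

\begin{hypothesis} \lb{h3.1}
Suppose that one of the following holds: \\
$(i)$ \, $r \in C^\infty([a,b])$ is real-valued, all its zeros are of finite order, and $q_j \in L^1((a,b);dx)$ are complex-valued. \\
$(ii)$ $r \not\equiv 0$ is a polynomial with complex coefficients, and the $q_j$ are entire.
\end{hypothesis}

Fix $l \in \{1,\dots,n-1\}$ and sets $I_a, I_b \subset \{0,\dots,n-1\}$ with $n-l$ and $l$ elements, respectively. We impose the boundary conditions
\begin{align} \lb{3.2}
\begin{split}
U_j(y) &= y^{(j)}(a) + \sum_{k<j} u_{j,k} y^{(k)}(a) = 0, \quad j \in I_a, \\
V_j(y) &= y^{(j)}(b) + \sum_{k<j} v_{j,k} y^{(k)}(b) = 0, \quad j \in I_b,
\end{split}
\end{align}
with $u_{j,k}, v_{j,k} \in \bbC$. Every system of $n$ independent separated conditions that involves both endpoints can be brought into this form.

Let $T(x',x)$ be the matrix that transports the jet $(y,y',\dots,y^{(n-1)})^\top$ of a solution of \eqref{3.1} from $x$ to $x'$. It has determinant one. The \emph{characteristic function} $F(z)$ is the determinant with rows $U_j$, $j \in I_a$, followed by $V_j T(b,a)$, $j \in I_b$. Its zeros, with their orders, are the eigenvalues with their algebraic multiplicities \cite[Ch.~I]{Na67}. The function $F$ is entire. Gronwall's inequality, applied to the vector $(|z|^{-j/n} y^{(j)})_j$, gives $|F(z)| \leq C \exp(C|z|^{1/n})$.

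We first choose the path along which to integrate \eqref{3.1}. A \emph{geodesic} is a curve $\Gamma$ from $a$ to $b$ made of smooth regular arcs $\Gamma_1,\dots,\Gamma_N$, with vertices $x_0=a, x_1,\dots,x_N=b$, that has the two properties below. We write $m_\nu \in \bbN_0$ for the order of $r$ at $x_\nu$ and put $M_\nu = n+m_\nu$.
\begin{enumerate}
\item[(G1)] In the interior of each $\Gamma_\nu$, $r$ has no zeros and $r(x)\,dx^n$ has constant argument.
\item[(G2)] Let $\omega(x)$ be the argument of the tangent of $\Gamma$, chosen continuous on each arc and with jump $\delta_\nu \in (-\pi,\pi)$ at $x_\nu$. Then $|\delta_\nu| \leq \pi m_\nu/M_\nu$ for $1 \leq \nu \leq N-1$.
\end{enumerate}
We set $L_\nu = \int_{\Gamma_\nu} |r|^{1/n}|dx|$ and $M_* = \max_\nu M_\nu$.

\begin{lemma} \lb{l3.2}
Assume Hypothesis \ref{h3.1}. In case $(i)$ the interval $[a,b]$ is a geodesic. In case $(ii)$ there is a shortest path from $a$ to $b$ in $\bbC$ for the metric $|r|^{1/n}|dx|$, and it is a geodesic.
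\end{lemma}
\begin{proof}
In case $(i)$, subdivide at the zeros of $r$; all $\delta_\nu$ vanish. In case $(ii)$, $|r|$ is bounded away from zero outside a compact set, so closed balls of the metric are compact and a shortest path exists. It is injective and therefore meets each zero at most once. Away from the zeros, $\int r^{1/n}dx$ is a local isometry into the Euclidean plane, which gives (G1). Near a zero of order $m$ there is a holomorphic coordinate $\xi$ with $r \, dx^n = \xi^m d\xi^n$. The metric there is a cone of angle $2\pi(n+m)/n$, and shortest paths to the apex are rays $\arg(\xi)=\text{const}$. Thus the arcs are smooth up to their endpoints. The two angles of the path at $x_\nu$ are $M_\nu(\pi \pm \delta_\nu)/n$. Each is at least $\pi$, since otherwise the path could be shortened. This is (G2).
\end{proof}

From now on $\Gamma=[a,b]$ in case $(i)$, and $\Gamma$ is any geodesic in case $(ii)$. In case $(ii)$ solutions are entire in $x$, so $T(b,a)$ may be computed along $\Gamma$. The \emph{critical rays} are
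\begin{equation}
\Sigma_\nu = \{z \in \bbC \,|\, (-1)^{l-1} z \, r(x) \, dx^n > 0 \text{ along } \Gamma_\nu\}, \quad 1 \leq \nu \leq N.
\end{equation}
We call $\theta \in \bbR$ \emph{admissible} if $\cR_\theta$ is not a critical ray. For such $\theta$, let $\psi_\nu \in (-\pi,\pi)$ be the argument of $(-1)^{l-1}e^{i\theta} r(x)\,dx^n$ on $\Gamma_\nu$, and define
\begin{equation} \lb{3.4}
g_\nu = \f{m_\nu}{2} + \f{\psi_{\nu+1}-\psi_\nu - M_\nu \delta_\nu}{2\pi}, \quad 1 \leq \nu \leq N-1.
\end{equation}
Since $r(x)$ behaves like a multiple of $(x-x_\nu)^{m_\nu}$, one has $\psi_{\nu+1}-\psi_\nu \equiv M_\nu\delta_\nu - \pi m_\nu$ modulo $2\pi$. Hence $g_\nu$ is an integer. By (G2) and $|\psi_{\nu+1}-\psi_\nu|<2\pi$,
\begin{equation} \lb{3.5}
g_\nu \in \{0,1,\dots,m_\nu\}.
\end{equation}

Next we introduce the constants that enter our formulas. For $m \in \bbN_0$, $M=n+m$, $0 \leq j \leq n-1$, and $I \subset \{0,\dots,n-1\}$, let
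\begin{align}
\gamma_{m,j} &= \f{n^{1/2} M^{\f{m}{M}(j-\f{n-1}{2})}}{(2\pi)^{(n-1)/2}} \prod_{k=1}^{j} \Gamma\Big(1-\f{k}{M}\Big) \prod_{k=1}^{n-1-j} \Gamma\Big(\f{k}{M}\Big), \\
S_m(I) &= \prod_{j \in I} \gamma_{m,j} \prod_{\substack{j,k \in I \\ j<k}} 2\sin\f{\pi(k-j)}{M}, \qquad e(I) = \sum_{j \in I} \Big(j - \f{n-1}{2}\Big), \\
D(m,g) &= \prod_{j=1}^{l} \prod_{k=1}^{n-l} \f{\sin(\pi(g+j+k-1)/M)}{\sin(\pi(j+k-1)/M)}, \qquad [l] = \f{\sin(\pi l/n)}{\sin(\pi/n)}.
\end{align}
Gauss's multiplication formula shows that $\gamma_{0,j}=1$. Note that $S_m(I)>0$. Moreover, $D(m,g)>0$ for $0 \leq g \leq m$, since then $1 \leq g+j+k-1 \leq M-1$. By \eqref{3.5}, the geodesic condition therefore guarantees that
\begin{equation} \lb{3.9}
D = \prod_{\nu=1}^{N-1} D(m_\nu,g_\nu) > 0.
\end{equation}

The local model at a zero of order $m$ is described by the next two lemmas.

\begin{lemma} \lb{l3.3}
Let $m \in \bbN_0$ and $M=n+m$. The equation $(-1)^n f^{(n)} = \xi^m f$ has an entire solution such that, for $0 \leq j \leq n-1$, $(-1)^j f^{(j)}(0) = \gamma_{m,j}$ and
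\begin{equation} \lb{3.10}
(-1)^j f^{(j)}(\xi) = \xi^{\f{m}{n}(j-\f{n-1}{2})} \exp\Big(-\f{n}{M}\xi^{M/n}\Big) \big[1+O\big(|\xi|^{-M/n}\big)\big]
\end{equation}
as $|\xi| \to \infty$ in $|\arg(\xi)| \leq n\pi/M$. The bracket has a complete expansion in powers of $\xi^{-M/n}$.
\end{lemma}
\begin{proof}
In the variable $w=\xi^M/M^n$ the equation reads $\prod_{j=0}^{n-1}(b_j - w \, d/dw) f = wf$, where $b_j=j/M$. It is solved by Meijer's function
\begin{equation}
G(w) = G^{n,0}_{0,n}(w \,|\, b_0,\dots,b_{n-1}) = \sum_{j=0}^{n-1} w^{b_j} E_j(w) \prod_{k \neq j} \Gamma(b_k-b_j),
\end{equation}
where the $E_j$ are entire and $E_j(0)=1$. Thus $G$ is entire in $\xi$. By a theorem of Barnes (see \cite[Sect.~5.7]{Lu69}),
\begin{equation}
G(w) \sim (2\pi)^{(n-1)/2} n^{-1/2} w^{\beta} e^{-n w^{1/n}} \Big[1+\sum_{k \geq 1} c_k w^{-k/n}\Big]
\end{equation}
as $|w| \to \infty$ in closed subsectors of $|\arg(w)|<(n+1)\pi$. Here $\beta = n^{-1}(\sum_j b_j - \f{n-1}{2}) = -m(n-1)/(2nM)$. The expansion may be differentiated by Cauchy's estimates. We take $f = n^{1/2}(2\pi)^{-(n-1)/2} M^{-m(n-1)/(2M)} G$. The values at $0$ follow from $\Gamma(-k/M) = -(M/k)\Gamma(1-k/M)$.
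\end{proof}

For $\mu$ on the Riemann surface of the logarithm and $1 \leq p \leq n$, put
\begin{equation}
v_m(\mu) = \big(\gamma_{m,j}\, \mu^{j-\f{n-1}{2}}\big)_{j=0}^{n-1}, \quad
w^p_m(\mu) = \bigwedge_{k \in J_p} v_m\big(\mu e^{2\pi i k/M}\big), \quad
\Delta = i^{\f{n(n-1)}{2}} n^{n/2}.
\end{equation}

\begin{lemma} \lb{l3.4}
$(i)$ If $I$ has $p$ elements, the minor of $w^p_m(\mu)$ with rows $I$ equals $i^{p(p-1)/2} S_m(I) \mu^{e(I)}$. \\
$(ii)$ If $\mu' = \mu \exp\big(\f{2\pi i}{M}(\f{n}{2}+g)\big)$, then $w^l_m(\mu) \wedge w^{n-l}_m(\mu') = \Delta \, D(m,g)$.
\end{lemma}
\begin{proof}
We use Vandermonde's formula in the form
\begin{equation} \lb{3.14}
\det\big(e^{i k \chi_j}\big)_{1 \leq j \leq p, \, k \in J_p} = \prod_{j<j'} 2i \sin((\chi_{j'}-\chi_j)/2).
\end{equation}
Item $(i)$ is the case $\chi_j = \f{2\pi}{M}(j-\f{n-1}{2})$, $j \in I$.

Next we show that $w^n_m(\mu)=\Delta$. By $(i)$ this number does not depend on $\mu$. The functions $\mu_k^{-(n-1)/2} f(\mu_k \xi)$, with $\mu_k=e^{2\pi i k/M}$ and $k \in J_n$, solve one and the same equation. Their Wronskian, formed with $-d/d\xi$, is therefore constant. It equals $w^n_m(1)$ at $\xi=0$, and by \eqref{3.10} it tends to $w^n_0(1)$ as $\xi \to +\infty$. Finally, $w_0^n(1)=\Delta$, because $\prod_{0 \leq j<k<n} 2\sin(\pi(k-j)/n) = n^{n/2}$.

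This proves $(ii)$ for $g=0$. For general $g$, apply \eqref{3.14} to the $n$ arguments occurring in $(ii)$. Differences within either block do not depend on $g$. Differences between the blocks are $\f{2\pi}{M}(g+j+k-1)$, with $1 \leq j \leq l$ and $1 \leq k \leq n-l$.
\end{proof}

Now let $z=-te^{i\theta}$ with $\theta$ admissible. For $x \in \Gamma_\nu$, endpoints included, let $m$ be the order of $r$ at $x$, let $M=n+m$, and let $r_x = r^{(m)}(x)/m!$. With $\omega(x)$ taken along $\Gamma_\nu$, define
\begin{align} \lb{3.15}
\begin{split}
&\mu_\nu(x) = (t|r_x|)^{1/M} \exp\big(i[\psi_\nu/M - \omega(x)]\big), \\
&w^+_\nu(x) = w^l_m(\mu_\nu(x)), \quad w^-_\nu(x) = w^{n-l}_m\big(e^{i\pi}\mu_\nu(x)\big).
\end{split}
\end{align}
Lemma \ref{l3.4}\,$(ii)$ and \eqref{3.4} give, for interior points $x$ of $\Gamma_\nu$ and for interior vertices $x_\nu$,
\begin{equation} \lb{3.16}
w^+_\nu(x) \wedge w^-_\nu(x) = \Delta, \qquad w^+_\nu(x_\nu) \wedge w^-_{\nu+1}(x_\nu) = \Delta \, D(m_\nu,g_\nu).
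\end{equation}
We measure a jet $Y$ at $x$ by the Euclidean norm of $\big(|\mu_\nu(x)|^{\f{n-1}{2}-j}Y_j\big)_j$, and we use the induced norms on exterior powers. All error terms for vectors and operators refer to these norms. The scaling has determinant one and is the same for both arcs at a vertex, and the norms of $w^\pm_\nu(x)$ do not depend on $t$. Finally, let $\Pi(w^+,w^-)$ be the rank-one operator $X \mapsto \Delta^{-1}(X \wedge w^-)\, w^+$ on $\bigwedge^l \bbC^n$.

\begin{lemma} \lb{l3.5}
Assume Hypothesis \ref{h3.1}. Let an interior point $x_*$ divide $\Gamma_\nu$ into consecutive parts of lengths $L'$ and $L''$ in the metric $|r|^{1/n}|dx|$, and put $c_\nu=[l]e^{i\psi_\nu/n}$. Then, as $t \to \infty$, locally uniformly in admissible $\theta$,
\begin{align}
T(x_\nu,x_*)^{\wedge l} &= e^{c_\nu L'' t^{1/n}} \big[\Pi\big(w^+_\nu(x_\nu), w^-_\nu(x_*)\big) + O\big(t^{-1/M_\nu}\big)\big], \lb{3.17} \\
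T(x_*,x_{\nu-1})^{\wedge l} &= e^{c_\nu L' t^{1/n}} \big[\Pi\big(w^+_\nu(x_*), w^-_\nu(x_{\nu-1})\big) + O\big(t^{-1/M_{\nu-1}}\big)\big]. \lb{3.18}
\end{align}
\end{lemma}
\begin{proof}
We prove \eqref{3.17} first, writing $m$, $M$, $\psi$ for $m_\nu$, $M_\nu$, $\psi_\nu$.

\emph{Step 1. A Langer transformation.} On the arc from $x_*$ to $x_\nu$ put
\begin{equation}
u(x) = \bigg(\f{M}{n}\int_x^{x_\nu} |r|^{1/n}|dx|\bigg)^{n/M} \in [0,u_*], \quad \eta = -\f{dx}{du}, \quad \partial = -\f{d}{du}.
\end{equation}
If $\sigma$ is Euclidean arc length from $x_\nu$, then $|r|/\sigma^m$ is smooth and positive, and hence so is $u/\sigma$. Thus $\eta$ is smooth and nonzero on $[0,u_*]$, with $\arg(\eta)=\omega$ and $|r||\eta|^n=u^m$. Put $\kappa=t^{1/M}$ and $K=\kappa e^{i\psi/M}$. The substitution $y=\eta^{(n-1)/2}\wti y$ creates no term of order $n-1$, and it turns \eqref{3.1} into
\begin{equation} \lb{3.20}
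\partial^n \wti y = (-1)^{l-1} K^M u^m \wti y + \sum_{j=0}^{n-2} \wti q_j \, \partial^j \wti y.
\end{equation}
Here the $\wti q_j \in L^1((0,u_*);du)$ do not depend on $t$ or $\theta$.

\emph{Step 2. The unperturbed equation.} Let $\cJ$ consist of the $n$ numbers $k \in \bbZ+\f{l-1}{2}$ for which $\chi_k=(\psi+2\pi k)/n \in (-\pi,\pi]$. Since $|\psi|<\pi$, we have $J_l \subset \cJ$ and
\begin{equation} \lb{3.21}
|\chi_k|<\pi l/n \, \text{ for } \, k \in J_l, \qquad |\chi_k|>\pi l/n \, \text{ for } \, k \in \cJ \backslash J_l.
\end{equation}
If all $\wti q_j$ vanish, \eqref{3.20} is solved by $\wti y_k = K_k^{-(n-1)/2} f(K_k u)$, where $K_k=Ke^{2\pi ik/M}$ and $k \in \cJ$. With $\tau=\kappa u$, write their matrix of jets as
\begin{equation}
(\partial^j \wti y_k)_{j,k} = \Omega(\tau) B(\tau) \diag\big(\exp\big(-\tfrac{n}{M}\tau^{M/n}e^{i\chi_k}\big)\big),
\end{equation}
where $\Omega(\tau)=\diag\big([\kappa(1+\tau)^{m/n}]^{j-\f{n-1}{2}}\big)$. The matrix $B$ is continuous on $[0,\infty)$ and does not depend on $t$. By Lemma \ref{l3.3},
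\begin{equation} \lb{3.23}
B(\tau) = \big(e^{i\chi_k(j-\f{n-1}{2})}\big)_{j,k} + O(1/\tau), \quad \tau \to \infty.
\end{equation}
The Wronskian is constant, $\det(\Omega)=1$, and $\sum_k e^{i\chi_k}=0$. Hence $\det(B)$ is constant, and it equals $\Delta$ by \eqref{3.23}. So both $B$ and $B^{-1}$ are bounded.

\emph{Step 3. The perturbation.} Write the jet of a solution of \eqref{3.20} as $\Omega B Z$. Variation of constants gives
\begin{equation} \lb{3.24}
\f{dZ}{d\tau} = \bigg[-\tau^{m/n}\diag\big(e^{i\chi_k}\big) + \sum_{j=0}^{n-2} \kappa^{j-n} \, \wti q_j(\tau/\kappa) B_j(\tau)\bigg] Z.
\end{equation}
Here $B_j = -(1+\tau)^{m(j+1-n)/n} B^{-1} e_{n-1} e_j^\top B$ is bounded, with $e_j$ the standard basis vectors. We pass to $l$-vectors and remove the scalar factor $\exp(-\f{n}{M}c_\nu\tau^{M/n})$, noting that $c_\nu = \sum_{k \in J_l} e^{i\chi_k}$. The system becomes
\begin{equation} \lb{3.25}
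\f{dZ}{d\tau} = \big[\tau^{m/n} H + P(\tau)\big] Z, \qquad \int_0^{\kappa u_*} d\tau \, \|P(\tau)\| = O(1/\kappa).
\end{equation}
The matrix $H$ is diagonal, with entries $c_\nu - \sum_{k \in I}e^{i\chi_k}$, where $I \subset \cJ$ has $l$ elements. The entry for $I=J_l$ is zero. All others have positive real part by \eqref{3.21}. For $P=0$ the propagator of \eqref{3.25} is thus a contraction in the direction of decreasing $\tau$. From $\kappa u_*$ to $0$ it equals the projection onto the coordinate $J_l$, up to an exponentially small error. By Gronwall's inequality, $P$ changes it by $O(1/\kappa)$. The removed scalar factor contributes $\exp(c_\nu L'' t^{1/n})$.

\emph{Step 4. Return to $x$.} The jet of $y$ is obtained from $(\partial^j \wti y)_j$ by a lower triangular matrix that is independent of $t$ and has diagonal entries $\eta^{\f{n-1}{2}-j}$. In our norms its off-diagonal entries contribute $O(1/\kappa)$. One checks that $K/\eta(0)=\mu_\nu(x_\nu)$ and $\kappa(\kappa u_*)^{m/n}e^{i\psi/n}/\eta(u_*)=\mu_\nu(x_*)$. So, up to $O(1/\kappa)$, the $k$th column of $\Omega B$ corresponds to $v_m(\mu_\nu(x_\nu)e^{2\pi ik/M})$ at $x_\nu$ and to $v_0(\mu_\nu(x_*)e^{2\pi ik/n})$ at $x_*$. The latter vector changes at most its sign under $k \mapsto k+n$. Hence $w^-_\nu(x_*)$ is, up to sign, the wedge product of those with $k \in \cJ \backslash J_l$. By \eqref{3.16}, the coordinate $J_l$ of an $l$-vector $X$ with respect to this basis at $x_*$ is $\Delta^{-1} X \wedge w^-_\nu(x_*)$. This proves \eqref{3.17}.

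\emph{Step 5. The other half.} Reverse the orientation of $\Gamma_\nu$, replacing $\omega$ by $\omega-\pi$ and $l$ by $n-l$. This preserves $\psi_\nu$ and $[l]$, and it replaces $\mu_\nu$ by $e^{i\pi}\mu_\nu$. Thus \eqref{3.17} yields, for $W \in \bigwedge^{n-l}\bbC^n$,
\begin{equation}
T(x_{\nu-1},x_*)^{\wedge (n-l)} W = e^{c_\nu L' t^{1/n}} \bigg[\f{w^+_\nu(x_*) \wedge W}{\Delta} \, w^-_\nu(x_{\nu-1}) + O\big(t^{-1/M_{\nu-1}}\|W\|\big)\bigg].
\end{equation}
Since $\det(T)=1$, we have $(T(x_*,x_{\nu-1})^{\wedge l}X) \wedge W = X \wedge T(x_{\nu-1},x_*)^{\wedge(n-l)}W$, and \eqref{3.18} follows.
\end{proof}

To state the resulting asymptotics, we define
\begin{align}
A_a &= |r_a|^{1/M_0} e^{i[(\psi_1-\theta)/M_0-\omega(a)]}, \quad A_b = |r_b|^{1/M_N} e^{i[(\psi_N-\theta)/M_N-\omega(b)]}, \\
\Lambda_\theta &= [l] \sum_{\nu=1}^N L_\nu e^{i\psi_\nu/n}, \qquad \gamma = \f{e(I_a)}{M_0} + \f{e(I_b)}{M_N}, \\
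C_\theta &= (-1)^{\binom{n-l}{2}+\sum_{j \in I_a} j} \, n^{-n/2} \, S_{m_0}(I_a) S_{m_N}(I_b) \, A_a^{e(I_a)} A_b^{e(I_b)} \, D. \lb{3.29}
\end{align}
Adding $2\pi$ to $\omega$ does not change $C_\theta$, because $e(I_a)+e(I_b) \in \bbZ$. Note that $\Re(\Lambda_\theta)>0$, and that $C_\theta \neq 0$ by \eqref{3.9}.

\begin{theorem} \lb{t3.6}
Assume Hypothesis \ref{h3.1} and let $z=-te^{i\theta}$. Then, as $t \to \infty$, locally uniformly in admissible $\theta$,
\begin{align}
T(b,a)^{\wedge l} &= e^{\Lambda_\theta t^{1/n}} \big[D \, \Pi\big(w^+_N(b), w^-_1(a)\big) + O\big(t^{-1/M_*}\big)\big], \lb{3.30} \\
F(z) &= C_\theta \big(te^{i\theta}\big)^{\gamma} e^{\Lambda_\theta t^{1/n}} \big[1+O\big(t^{-1/M_*}\big)\big]. \lb{3.31}
\end{align}
\end{theorem}
\begin{proof}
Multiply the $2N$ formulas provided by Lemma \ref{l3.5}. Since
\begin{equation}
\Pi(w_2^+,w_1^-)\,\Pi(w_1^+,w_0^-) = \Delta^{-1}(w_1^+ \wedge w_1^-)\,\Pi(w_2^+,w_0^-),
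\end{equation}
\eqref{3.30} follows from \eqref{3.16}.

Let $U=\bigwedge_{j \in I_a}U_j$ and $V=\bigwedge_{j \in I_b}V_j$. Define $Y \in \bigwedge^l\bbC^n$ by $W \wedge Y = U(W)$ for all $W \in \bigwedge^{n-l}\bbC^n$. Then $F=V(T(b,a)^{\wedge l}Y)$, as one sees in a basis of determinant one whose last $l$ vectors span the common kernel of the $U_j$. Put $\mu_a=\mu_1(a)=(te^{i\theta})^{1/M_0}A_a$ and $\mu_b=\mu_N(b)=(te^{i\theta})^{1/M_N}A_b$. Then $\|Y\|=O(|\mu_a|^{e(I_a)})$ and $\|V\|=O(|\mu_b|^{e(I_b)})$. By Lemma \ref{l3.4}\,$(i)$,
\begin{align}
Y \wedge w^-_1(a) &= (-1)^{l(n-l)} \, i^{\binom{n-l}{2}} S_{m_0}(I_a) \big(e^{i\pi}\mu_a\big)^{e(I_a)} [1+O(1/|\mu_a|)], \\
V\big(w^+_N(b)\big) &= i^{\binom{l}{2}} S_{m_N}(I_b) \, \mu_b^{e(I_b)} [1+O(1/|\mu_b|)].
\end{align}
The errors come from the lower order terms in \eqref{3.2}. It remains to divide by $\Delta$ and to collect the phases. Since $\binom{n}{2}=\binom{l}{2}+\binom{n-l}{2}+l(n-l)$, their product is
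\begin{equation}
i^{l(n-l)} e^{i\pi e(I_a)} = i^{-(n-l)(n-l-1)} (-1)^{\sum_{j \in I_a} j},
\end{equation}
which is the sign in \eqref{3.29}.
\end{proof}

We can now state our principal result. We use the notation \eqref{2.1}. By \eqref{3.31}, $F \not\equiv 0$, so all but countably many directions $\theta$ satisfy the assumptions.

\begin{theorem} \lb{t3.7}
Assume Hypothesis \ref{h3.1}. Let $\theta$ be admissible and suppose that $\cR_\theta$ contains no eigenvalue of \eqref{3.1}, \eqref{3.2}. Then $\zeta_\theta$ continues to $\Re(s)>-1/M_*$ with one simple pole, at $s=1/n$. Moreover,
\begin{equation}
\zeta_\theta(0) = \f{e(I_a)}{M_0} + \f{e(I_b)}{M_N} - h,
\end{equation}
and the $\zeta$-regularized determinant is
\begin{equation} \lb{3.37}
e^{-\zeta_\theta'(0)} = \f{(-1)^{\binom{n-l}{2}+\sum_{j \in I_a} j} \; n^{n/2} \, F_0}{S_{m_0}(I_a) S_{m_N}(I_b) \, A_a^{e(I_a)} A_b^{e(I_b)} \prod_{\nu=1}^{N-1} D(m_\nu,g_\nu)}.
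\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma \ref{l2.2}\,$(i)$ to \eqref{3.31}, with $\rho=1/n$ and $\delta=1/M_*$.
\end{proof}

The same asymptotics locate the spectrum.

\begin{theorem} \lb{t3.8}
Assume Hypothesis \ref{h3.1}. A closed sector containing no critical ray contains only finitely many eigenvalues. If $\mathcal W$ is an open sector whose boundary contains no critical ray, then
\begin{equation} \lb{3.38}
\lim_{t \to \infty} t^{-1/n} \, \#\{j \,|\, \lambda_j \in \mathcal W, \, |\lambda_j| \leq t\} = \f{\sin(\pi l/n)}{\pi} \sum_{\nu : \, \Sigma_\nu \subset \mathcal W} L_\nu.
\end{equation}
In particular, there are infinitely many eigenvalues. In case $(ii)$ their counting function is asymptotic to $\pi^{-1}\sin(\pi l/n) \, d(a,b) \, t^{1/n}$, where $d$ is the distance in $\bbC$ for the metric $|r|^{1/n}|dx|$.
\end{theorem}
\begin{proof}
The first assertion follows from the uniformity in \eqref{3.31}. For the second we use \cite[Ch.~III, Theorems 1 and 3]{Le80}: if $F$ is of order $\rho$ and finite type, and $t^{-\rho}\ln|F(-te^{i\theta})|$ converges for a dense set of $\theta$, then $F$ has completely regular growth. In that case its zeros have the angular density $(2\pi\rho)^{-1}(\mathfrak h''+\rho^2 \mathfrak h)$, where $\mathfrak h$ is the indicator of $F$. Here $\rho=1/n$ and
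\begin{equation}
\mathfrak h(\theta) = [l]\sum_{\nu=1}^N L_\nu \cos(\psi_\nu/n).
\end{equation}
Each $\psi_\nu$ increases with unit speed as a function of $\theta$, and it jumps from $\pi$ to $-\pi$ at $\Sigma_\nu$. Thus $\mathfrak h''+n^{-2}\mathfrak h$ consists of the point masses $2n^{-1}\sin(\pi l/n)L_\nu$, which gives \eqref{3.38}. For the last assertion take $\Gamma$ to be a shortest path.
\end{proof}

For real weights and $n=2$, \eqref{3.38} reduces to the Weyl law of Atkinson and Mingarelli \cite{AM87}.

\begin{remark} \lb{r3.9}
$(i)$ The constant $C_\theta$ does not depend on the $q_j$ or on the lower order terms in \eqref{3.2}. Two problems that differ only in these data therefore have determinants in the ratio of their values $F_0$. \\
$(ii)$ The constant $C_\theta$ does not change as long as $\cR_\theta$ crosses no critical ray. At a crossing, $\psi_\nu$ jumps by $2\pi$, and \eqref{3.4} and \eqref{3.37} give the exact change of the determinant. The dependence of determinants on the cut is discussed for model spectra in \cite{LM23}. \\
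$(iii)$ In case $(ii)$ of Hypothesis \ref{h3.1} we used only that the coefficients are holomorphic on a simply connected domain containing $[a,b]$ and a geodesic. We make no claim about complex weights for which no geodesic is available, nor about coupled boundary conditions when $n>2$. \hfill $\diamond$
\end{remark}

\section{Continuation to the Complex Plane} \lb{s4}

For smooth coefficients the asymptotics of Section \ref{s3} can be carried to all orders.

\begin{theorem} \lb{t4.1}
In addition to the hypotheses of Theorem \ref{t3.7}, suppose that $q_j \in C^\infty([a,b])$ for all $j$. Then $\zeta_\theta$ is meromorphic on $\bbC$, and its poles other than $1/n$ are negative rational numbers.
\end{theorem}
\begin{proof}
We call a function of $t$ \emph{expandable} if it is a constant plus a function with an expansion as in Lemma \ref{l2.2}\,$(ii)$. It suffices to show that the propagator of \eqref{3.25} from $\kappa u_*$ to $0$ has expandable entries. Indeed, in our scaled norms the other ingredients of Lemma \ref{l3.5} and Theorem \ref{t3.6} are expandable: these are $B(0)$, $B(\kappa u_*)^{-1}$, the triangular matrices of Step 4 and their inverses, and the boundary forms. The bracket in \eqref{3.31} is then expandable, and Lemma \ref{l2.2}\,$(ii)$ applies.

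Let $\cS$ be the algebra of continuous functions on $[0,\infty)$ that have a complete expansion in the powers $\tau^{-j/n}$, $j \in \bbN_0$, as $\tau \to \infty$. By Lemma \ref{l3.3}, the entries of $B$, $B^{-1}$, and $B_j$ lie in $\cS$. If $\Re(c)>0$ and $\beta \in \cS$, each of the two equations
\begin{equation} \lb{4.1}
y' = \pm c \, \tau^{m/n} y + \beta
\end{equation}
has a solution in $\cS$. To see this, integrate from $\infty$ for the upper sign and from $0$ for the lower sign, substitute $\tau^{M/n}$ as the variable, and apply Watson's lemma.

Let $\cA_p$ be the space of finite sums of functions $\kappa^{-k} g(\tau/\kappa)\beta(\tau)$ with integers $k \geq p$, $g \in C^\infty([0,u_*])$, and $\beta \in \cS$. Then $\cA_p \cA_{p'} \subset \cA_{p+p'}$, and the entries of $P$ lie in $\cA_2$ by \eqref{3.24}. We split \eqref{3.25} into blocks, with index $0$ for the coordinate $J_l$ and index $1$ for the rest, so that $H=\diag(0,H_1)$. The substitution $Z=(I+X)\wti Z$, with $X$ block off-diagonal, decouples the blocks provided that
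\begin{align} \lb{4.2}
\begin{split}
X_{10}' &= \tau^{m/n}H_1X_{10} + P_{10} + P_{11}X_{10} - X_{10}(P_{00}+P_{01}X_{10}), \\
X_{01}' &= -\tau^{m/n}X_{01}H_1 + P_{01} + P_{00}X_{01} - X_{01}(P_{11}+P_{10}X_{01}).
\end{split}
\end{align}
For $X=0$ the defect in \eqref{4.2} lies in $\cA_2$. A term $\kappa^{-k}g(\tau/\kappa)\beta(\tau)$ of the defect is removed by adding $\kappa^{-k}g(\tau/\kappa)y(\tau)$ to the corresponding entry of $X$, with $y \in \cS$ taken from \eqref{4.1}. The new terms created in this way lie in $\cA_{k+1}$. Hence, for every $p$, there is an $X$ with entries in $\cA_2$ and with defect in $\cA_p$.

The coefficient of the second decoupled block differs from $\tau^{m/n}H_1$ by $O(1/\kappa)$ in $L^1$, so its propagator is exponentially small. By Gronwall's inequality, the propagator of \eqref{3.25} equals
\begin{equation}
(I+X(0)) \diag\big(e^{-E},0\big) (I+X(\kappa u_*))^{-1} + O\big(\kappa^{1-p}\big),
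\end{equation}
where $E=\int_0^{\kappa u_*} d\tau \, (P_{00}+P_{01}X_{10})$. The matrices $X(0)$ and $X(\kappa u_*)$ are expandable. The quantity $E$ is a finite sum of terms
\begin{equation}
\kappa^{1-k}\int_0^{u_*} du \, g(u)\beta(\kappa u), \quad k \geq 2.
\end{equation}
Write $\beta$ as a partial sum of its expansion, cut off to $\tau \geq 1$, plus a remainder decaying like a high power of $1/\tau$. Applying Taylor's formula to $g$ at $0$ in each resulting integral shows that these terms have complete expansions in $\kappa^{-j/n}$ and $\kappa^{-j}\ln\kappa$, $j \in \bbN$. Since $p$ is arbitrary, the propagator is expandable.
\end{proof}

\section{Indefinite Sturm--Liouville Operators and Examples} \lb{s5}

We now consider the three-coefficient expression $r^{-1}[-(d/dx)p(d/dx)+q]$ studied in \cite{GK19}, but without the assumption $r>0$.

\begin{hypothesis} \lb{h5.1}
Suppose that $p,r \in C^\infty([a,b])$ are real-valued, $p>0$, and $q \in L^1((a,b);dx)$. Assume that $r(a)r(b) \neq 0$ and that all zeros of $r$ are of finite order.
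\end{hypothesis}

Let $T(z)=(T_{j,k}(z))_{j,k=1}^2$ transport $(y,py')^\top$ from $a$ to $b$. As in \cite[Sect.~3]{GK19}, the separated boundary conditions
\begin{equation}
\sin(\alpha)(py')(a)+\cos(\alpha)y(a)=0, \quad -\sin(\beta)(py')(b)+\cos(\beta)y(b)=0,
\end{equation}
where $\alpha,\beta \in [0,\pi)$, and the coupled conditions $(y,py')^\top(b)=e^{i\varphi}R\,(y,py')^\top(a)$, where $\varphi \in [0,2\pi)$ and $R \in \SL_2(\bbR)$, have the characteristic functions
\begin{align}
F_{\alpha,\beta} &= \cos(\alpha)[\cos(\beta)T_{1,2}-\sin(\beta)T_{2,2}] - \sin(\alpha)[\cos(\beta)T_{1,1}-\sin(\beta)T_{2,1}], \lb{5.2} \\
F_{\varphi,R} &= 1+e^{2i\varphi} - e^{i\varphi}[R_{2,2}T_{1,1}+R_{1,1}T_{2,2}-R_{1,2}T_{2,1}-R_{2,1}T_{1,2}]. \lb{5.3}
\end{align}
We put $\varrho_a=(pr)(a)^{1/4}$ and $\varrho_b=(pr)(b)^{1/4}$, assigning the argument $-\pi$ to negative numbers.

\begin{theorem} \lb{t5.2}
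Assume Hypothesis \ref{h5.1}, let $m_\nu$ be the orders of the zeros of $r$, and let $F$ be one of the functions \eqref{5.2}, \eqref{5.3}. Suppose that $\theta \in (0,\pi)$ and that $\cR_\theta$ contains no eigenvalue. Then $\zeta_\theta$ continues analytically to a neighborhood of $0$, and
\begin{equation} \lb{5.4}
e^{-\zeta_\theta'(0)} = \f{2F_0}{c} \prod_{m_\nu \text{\rm{ even}}} \sin\Big(\f{\pi}{m_\nu+2}\Big) \prod_{m_\nu \text{\rm{ odd}}} 2\sin\Big(\f{\pi}{2m_\nu+4}\Big),
\end{equation}
where
\begin{equation} \lb{5.5}
c = \begin{cases}
\varrho_a^{-1}\varrho_b^{-1}, & \alpha=\beta=0, \\
-\sin(\beta) \, \varrho_a^{-1}\varrho_b, & \alpha=0, \; \beta \neq 0, \\
-\sin(\alpha) \, \varrho_a\varrho_b^{-1}, & \alpha \neq 0, \; \beta=0, \\
\sin(\alpha)\sin(\beta) \, \varrho_a\varrho_b, & \alpha \neq 0, \; \beta \neq 0, \\
e^{i\varphi}R_{1,2} \, \varrho_a\varrho_b, & R_{1,2} \neq 0, \\
-e^{i\varphi}\big(R_{2,2}\,\varrho_a\varrho_b^{-1}+R_{1,1}\,\varrho_a^{-1}\varrho_b\big), & R_{1,2}=0.
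\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
In the variable $\int_a^x dx'/p(x')$ the equation takes the form \eqref{3.1}, with $n=2$, potential $pq$, and weight $pr$. We have $l=1$ and $\omega=0$. Moreover, $\psi_\nu=\theta$ where $r>0$, and $\psi_\nu=\theta-\pi$ where $r<0$. By \eqref{3.4}, $g_\nu=m_\nu/2$ for even $m_\nu$, and $g_\nu=(m_\nu \pm 1)/2$ for odd $m_\nu$. Since $D(m,g)=\sin(\pi(g+1)/M)/\sin(\pi/M)$, the two products in \eqref{5.4} multiply to $1/D$. With $k=(te^{i\theta})^{1/2}$, formula \eqref{3.30} becomes
\begin{equation}
T(-te^{i\theta}) = \f{D}{2} e^{\Lambda_\theta t^{1/2}} \begin{pmatrix} \varrho_a\varrho_b^{-1} & k^{-1}\varrho_a^{-1}\varrho_b^{-1} \\ k \varrho_a\varrho_b & \varrho_a^{-1}\varrho_b \end{pmatrix},
\end{equation}
up to a relative error $O(t^{-1/M_*})$ in each entry. Inserting this into \eqref{5.2} and \eqref{5.3} gives \eqref{2.2} with $C=cD/2$. In the last case of \eqref{5.5}, $c \neq 0$ because $R_{1,1}R_{2,2}=1$ and $(\varrho_a/\varrho_b)^2$ is not a negative number. Now apply Lemma \ref{l2.2}\,$(i)$.
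\end{proof}

For $p=r=1$, \eqref{5.4} agrees in modulus with the values found in \cite[Sect.~3]{GK19}. For $-y''=zxy$ on $[-1,1]$ with Dirichlet conditions it gives the determinant $4e^{-i\pi/4}$. Our next example has a weight without zeros on the interval.

\begin{example} \lb{e5.3}
Consider $-y''=z(x-i)^6y$ on $[-1,1]$ with Dirichlet conditions. The argument of the weight sweeps out an angle of $3\pi$, so no direction is elliptic with parameter. The two segments from $-1$ to $i$ and from $i$ to $1$ form a geodesic, with $m_1=6$, $\delta_1=-\pi/2$, and $L_1=L_2=1$. For $\theta=0$ one finds $\psi_1=\psi_2=0$, $g_1=5$, and $A_aA_b=8$. Since $F_0=2$, Theorem \ref{t3.7} gives
\begin{equation} \lb{5.7}
e^{-\zeta_0'(0)} = 2 \cdot 2 \cdot 8^{1/2} \cdot \f{\sin(\pi/8)}{\sin(3\pi/4)} = 16\sin(\pi/8).
\end{equation}
The quotient of sines is the contribution of the zero at $x=i$. This example can be checked directly. In terms of Bessel functions,
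\begin{equation}
F(z) = \f{\pi}{4\sin(\pi/8)} \, J_{1/8}\big(z^{1/2}\big) J_{-1/8}\big(z^{1/2}\big),
\end{equation}
so that $F(-k^2) \sim e^{2k}/(8k\sin(\pi/8))$ as $k \to +\infty$. This confirms \eqref{5.7}, as well as the Weyl law $2t^{1/2}/\pi$ predicted by Theorem \ref{t3.8}.
\end{example}

\begin{example} \lb{e5.4}
Consider $y^{(4)}=z x^{m} y$ on $[-1,1]$, with $m$ even and $y(\pm1)=y'(\pm1)=0$. Here $n=4$, $l=2$, $r=-x^m$, and $F_0=4/3$. For $\theta=0$ one has $A_a=A_b=1$ and $g_1=m/2$. Theorem \ref{t3.7} gives
\begin{equation}
e^{-\zeta_0'(0)} = \f{32}{3} \cdot \f{\sin(\pi/M)\sin^2(2\pi/M)\sin(3\pi/M)}{\cos^2(\pi/M)}, \quad M=m+4.
\end{equation}
For $m=0$ this is the value $32/3$ for the clamped beam of length two $($cf.\ \cite{FL20}$)$. For $m=2$ the turning point divides it by $D(2,1)=2$.
\end{example}

\end{document}
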